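\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fml}[1]{\mathcal{#1}}
\newcommand{\henc}{\mathsf{HEnc}}
\newcommand{\LB}{\mathit{LB}}
\newcommand{\Val}{\mathsf{Val}}

\title{Core-Guided MaxSAT on the Weighted Dual-Rail Encoding Is as Strong as Extended Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The dual-rail encoding turns a CNF formula into a Horn MaxSAT problem.
Ignatiev, Morgado and Marques-Silva showed that a core-guided MaxSAT algorithm
then has polynomial runs on pigeonhole formulas, which are hard for resolution.
This paper determines how far the core-guided approach extends. When the same
soft clauses may carry weights, the standard algorithm OLL, viewed as a proof
system, is polynomially equivalent to extended resolution. Polynomially bounded
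weights suffice to simulate Frege systems, and so do unit weights once copies
of the variables are added to the formula. The paper also proves that some such
change is necessary. On the unmodified encoding, there are formulas with
polynomial Frege refutations for which every run of OLL, or of incremental
MSU3, has exponential size.
\end{abstract}

\section{Introduction}\label{sec:intro}

A clause learning (CDCL) SAT solver that reports unsatisfiability has in effect
found a resolution refutation. Such solvers therefore need exponential time on
pigeonhole formulas~\cite{haken} and on Urquhart formulas~\cite{urquhart}.
Ignatiev, Morgado and Marques-Silva~\cite{imm} found a way around this
obstacle. They translate a formula into Horn maximum satisfiability (MaxSAT) by
a dual-rail encoding, and prove that pigeonhole formulas can then be refuted in
polynomially many steps, both by a core-guided algorithm and by MaxSAT
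resolution. Later work obtained polynomial bounds for some related
principles~\cite{aaai,aij}.

This paper replaces the core-guided bound of~\cite{imm} by a characterization.
It studies OLL~\cite{andres,mdm}, a standard core-guided algorithm. The hard
and soft clauses are those of~\cite{imm}, but the soft clauses may have
weights. The main result, Theorem~\ref{thm:er}, is that a formula has a short
run if and only if it has a short \emph{extended resolution} refutation. Only
three different weights are used, and they depend only on a bound on the size
of the refutation. For formulas with short Frege refutations, which include
pigeonhole, parity and Urquhart formulas, polynomially bounded weights are
enough. Alternatively, one can keep unit weights and add equivalent copies of
the variables (Theorem~\ref{thm:frege}).

It is natural to ask whether the encoding of~\cite{imm} already has this power
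with neither weights nor copies. Theorem~\ref{thm:lb} shows that it does not,
by an exponential lower bound that holds for all choices of cores and of
counter trees. To our knowledge, this is the first superpolynomial lower bound
on the best run of a core-guided algorithm on the dual-rail encoding.

As in~\cite{imm}, the upper bounds assert that a suitable sequence of cores
exists, and not that a given implementation finds it. The cores used here need
not be minimal, and they are certified by resolution, whereas unit propagation
suffices for the pigeonhole formulas.

Section~\ref{sec:prelim} fixes the model and reviews earlier work.
Section~\ref{sec:gates} implements extension steps with cores, and
Section~\ref{sec:upper} derives the simulations. The lower bound is proved in
Section~\ref{sec:lower}, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

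Throughout, $\fml F$ is a CNF formula on $N$ variables with no empty clause.
Resolution includes weakening. An \emph{extended resolution} (ER) refutation is
a resolution refutation of $\fml F$ together with a sequence of definitions
$v\leftrightarrow\ell\land\ell'$, each given by the clauses
\[
(\neg v\lor\ell),\qquad(\neg v\lor\ell'),\qquad(v\lor\neg\ell\lor\neg\ell').
\]
Here $v$ is new, and $\ell,\ell'$ are literals on two earlier variables. These
two variables can be assumed distinct, since any other definition is removed by
substituting a literal or a constant for $v$. ER is polynomially equivalent to
extended Frege~\cite{cr}.

\subsection{The Dual-Rail Encoding}

Each variable $x_i$ has two \emph{rails}, $r(x_i)=p_i$ and $r(\neg x_i)=n_i$. A
clause $C$ is translated into
\begin{equation}\label{eq:hat}
\widehat C=\bigvee\nolimits_{\ell\in C}\neg r(\neg\ell).
\end{equation}
Let $w=(w_1,\dots,w_N)$ be positive integers, with sum $\|w\|$. The hard
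clauses of $\henc_w(\fml F)$ are $(\neg p_i\lor\neg n_i)$ for all $i$ and
$\widehat C$ for all $C\in\fml F$. The soft clauses are $(p_i)$ and $(n_i)$,
both of weight $w_i$. The formula $\fml F$ is unsatisfiable exactly when every
model of the hard clauses falsifies weight more than $\|w\|$. Unit weights give
the encoding $\henc(\fml F)$ of~\cite{imm}. The weighted version is
from~\cite{aaai}.

\subsection{Totalizers \& Core-Guided Algorithms}\label{ssec:alg}

All soft clauses below are positive units, so we speak of \emph{soft
variables}. A variable is soft as long as its weight is positive.

\paragraph{Totalizers~\cite{bb}.}
A totalizer for a set $K$ of variables is built on a binary tree with leaf set
$K$. A node with $m$ leaves below it has variables $T_1,\dots,T_m$, and for a
leaf, $T_1$ is the leaf itself. If the children of a node have variables
$A_1,\dots,A_a$ and $B_1,\dots,B_b$, then the node has the clauses
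\[
(\neg T_{i+j+1}\lor A_{i+1}\lor B_{j+1}),\qquad
0\le i\le a,\quad 0\le j\le b,\quad i+j<a+b,
\]
with $A_{a+1}$ and $B_{b+1}$ omitted. These clauses imply that if $T_l$ is true
then at least $l$ leaves below the node are true. They are satisfied when every
$T_l$ equals the truth value of that condition. The variables of the root are
the \emph{outputs}. All results below hold for arbitrary tree shapes, and also
if the clauses for the converse implications are included.

\paragraph{OLL~\cite{andres,mdm}.}
The algorithm maintains a lower bound $\LB$, initially $0$. An iteration has
three steps.
\begin{enumerate}
\item Obtain a \emph{core}: a nonempty set $K$ of soft variables, with a
resolution derivation of the \emph{core clause} $\bigvee_{s\in K}\neg s$ from
the hard clauses. Clauses derived earlier may be reused.
\item Let $\mu$ be the minimum weight in $K$. Add $\mu$ to $\LB$, and subtract
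$\mu$ from the weight of each member of $K$.
\item Add a totalizer for $K$ to the hard clauses, and give weight $\mu$ to its
outputs $T_1,\dots,T_{|K|-1}$.
\end{enumerate}
The derivation in Step~1 represents the work of the SAT solver. Conversely,
CDCL with restarts polynomially simulates resolution~\cite{pd}.

\begin{definition}
An \emph{OLL refutation} of $\henc_w(\fml F)$ is a run that stops on reaching
$\LB>\|w\|$. Its size counts the instance, the derivations and the totalizers,
with weights written in binary.
\end{definition}

\paragraph{Incremental MSU3~\cite{mp,martins}.}
This algorithm is considered only for unit weights, and the relaxation variable
of a soft variable $s$ is identified with $\neg s$. It maintains disjoint sets
$R$ of relaxed rails. Each set has a totalizer and a number $\lambda_R$. If
$\lambda_R<|R|$, the output $T_{|R|-\lambda_R}$ expresses the bound ``at most
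$\lambda_R$ members of $R$ are false''. A core consists of some unrelaxed rails
and some of these bounds. Those rails, the sets involved, and possibly further
sets are merged into one set, by adding nodes on top of the existing trees. The
number of the new set is one more than the sum of the numbers of the merged
sets. A refutation is a run that reaches $\sum_R\lambda_R=N+1$. This covers the
usual version with a single set, and also a partitioned version such as the one
in~\cite{imm}.

\subsection{Related Work}

Bonet et al.~\cite{aaai,aij} studied dual-rail MaxSAT as a family of proof
systems. They gave simulations of resolution, and short refutations of the
doubled pigeonhole and mutilated chessboard principles. They also showed that
the parity principle is exponentially hard for dual-rail MaxSAT resolution. The
idea of first obtaining the clauses $(p_i\lor n_i)$ and then replaying a
resolution refutation, used in Lemma~\ref{lm:finish}, comes from their
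simulations. Dual-rail MaxSAT resolution has also been related to circular
resolution~\cite{bl,rl}, and thus to Sherali--Adams~\cite{al}.

Core-guided algorithms on general instances are analyzed
in~\cite{nb,katsirelos}. Al\`os et al.~\cite{alos} describe them by MaxSAT
rules together with an extension rule, and discuss sequences of cores that are
exponentially harder than others. The issue here is whether the particular
counters that OLL introduces can replace arbitrary definitions.

Section~\ref{sec:lower} uses comparator circuits. Lower bounds for these
circuits were proved by G\'al and Robere~\cite{gr} with Ne\v{c}iporuk's method,
and by Cavalar and Lu~\cite{cl} with restrictions and Andreev's function. The
use of selectors and parities in our hard formulas follows that tradition.

\section{Reducing Extension Steps to Cores}\label{sec:gates}

The runs constructed below organize some of their variables into disjoint
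\emph{pairs}. The two variables of a pair $(u,\bar u)$ have the same weight,
possibly zero, which is called the weight of the pair. Moreover, the clause
$(\neg u\lor\neg\bar u)$ has been derived. (The bar is part of the name, and
does not denote negation.) Soft variables outside the pairs are \emph{spare}. A
state is \emph{balanced} if
\[
\LB+(\text{total weight of the pairs})=\|w\|.
\]
The initial state, with the pairs $(p_i,n_i)$, is balanced.

Let $(c,\bar c)$ be a pair of positive weight, and let $A$ be a set of $m$
other soft variables, $1\le m\le3$. Then $\{c,\bar c\}\cup A$ is a core, and
$(c,\bar c)$ is called its \emph{guard}. Processing this core creates soft
variables $T_1,\dots,T_{m+1}$. At most one of $c,\bar c$ is true, and so
\begin{equation}\label{eq:guard}
T_{m+1}\text{ implies all of }A,\qquad
T_m\text{ implies all but at most one of }A.
\end{equation}
These implications follow from clauses on a constant number of variables. Hence
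they have resolution derivations of constant size.

\begin{lemma}\label{lm:gate}
In a balanced state, let $(a,\bar a)$ and $(b,\bar b)$ be distinct pairs, the
\emph{inputs}. Let $(c,\bar c)$ and $(c',\bar c')$ be pairs other than the
inputs, possibly equal to each other. Process the cores
\[
\{c,\bar c,a,b\}\qquad\text{and}\qquad\{c',\bar c',\bar a,\bar b\},
\]
each possibly enlarged by one spare variable, and suppose that the minimum
weight is $\mu$ both times. The result is a balanced state with two new pairs
$(g,\bar g)$ and $(h,\bar h)$ of weight $\mu$, for which
\begin{equation}\label{eq:gate}
g\to a\land b,\qquad \bar g\to\bar a\lor\bar b,\qquad
h\to a\lor b,\qquad \bar h\to\bar a\land\bar b
\end{equation}
have constant-size derivations. Each of the two cores also creates a spare
variable of weight $\mu$.
\end{lemma}

\begin{proof}
In the notation of~\eqref{eq:guard}, let $g,h$ be the outputs $T_{m+1},T_m$ of
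the first core. Let $\bar h,\bar g$ be the corresponding outputs of the second.
Then~\eqref{eq:guard} gives~\eqref{eq:gate}. Since the inputs are pairs,
$(\neg g\lor\neg\bar g)$ and $(\neg h\lor\neg\bar h)$ follow. The other new
soft variables, among them both outputs $T_1$, are spare. The bound $\LB$ gains
$2\mu$ and the guards lose $2\mu$ in total. The inputs lose $2\mu$ in total,
which is the weight of the new pairs. \qed
\end{proof}

The implications~\eqref{eq:gate} go in one direction only. The other direction
is supplied at the end of the run, because no weight has been lost.

\begin{lemma}\label{lm:finish}
Let $\Pi$ be an ER refutation of $\fml F$. Consider a balanced state in which
each original variable $v$ of $\Pi$ has its own pair $(r(v),r(\neg v))$ of
positive weight. Suppose that $\widehat C$, formed from these pairs as
in~\eqref{eq:hat}, has been derived for each $C\in\fml F$ used in $\Pi$.

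Suppose further that the run continues with one application of
Lemma~\ref{lm:gate} for each definition $v\leftrightarrow\ell\land\ell'$ of
$\Pi$, in order. The inputs are $(r(\ell),r(\neg\ell))$ and
$(r(\ell'),r(\neg\ell'))$, and we set $(r(v),r(\neg v))=(g,\bar g)$. The guards
are pairs of the starting state, and those belonging to variables of $\Pi$
retain positive weight.

Then the run can be completed to an OLL refutation, in time polynomial in its
size and that of $\Pi$, with at most one core of size two per pair and one
final core.
\end{lemma}

\begin{proof}
The three clauses of a definition translate into
\[
(\neg g\lor\neg\bar a),\qquad(\neg g\lor\neg\bar b),\qquad
(\neg\bar g\lor\neg a\lor\neg b).
\]
They follow from~\eqref{eq:gate}, since the inputs are pairs.

Process each pair $(u,\bar u)$ of positive weight as a core. This creates a
soft variable $o_u$ with the hard clause $(\neg o_u\lor u\lor\bar u)$. By
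balance, we now have $\LB=\|w\|$. It remains to show that the set of all $o_u$
is a core. For this it suffices to refute the hard clauses together with the
units $(o_u)$, because omitting the resolutions with these units leaves a
derivation of a subclause of the core clause.

The units give $(u\lor\bar u)$ for every pair that had positive weight,
including all pairs $(h,\bar h)$. Next we derive $(r(v)\lor r(\neg v))$ for
every variable $v$ of $\Pi$, starting from the last extension variable and
ending with the original variables. If the pair of $v$ had weight zero, then it
was an input of a later definition, say the input $(a,\bar a)$. For that
definition, $(g\lor\bar g)$ and $(h\lor\bar h)$ are already available. If $a$
and $\bar a$ were both false, then~\eqref{eq:gate} would make $g$ and $\bar h$
false. Then $\bar g$ and $h$ would be true, and hence so would $\bar b$ and
$b$, which is impossible. Thus $(a\lor\bar a)$ follows in a constant number of
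steps.

Finally, derive $\widehat C$ for each line $C$ of $\Pi$. A resolution step on
$v$ is replaced by two steps through the clause $(r(v)\lor r(\neg v))$. The
last line gives the empty clause. \qed
\end{proof}

\section{Short Core-Guided Proofs from Extended Resolution}\label{sec:upper}

This section chooses weights for which Lemma~\ref{lm:finish} applies. We assume
$N\ge5$. A smaller unsatisfiable formula has a resolution refutation of
constant size, to which the lemma applies with any weights.

\subsection{A Polynomial Simulation of Extended Resolution}

A pair that is an input of several definitions must divide its weight among
them. OLL always subtracts the minimum weight of the core, so the amount can be
controlled by including a spare variable of the right weight. The number of
different amounts needed may be far larger than $N$. They are produced by
making OLL perform Euclid's algorithm.

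Let $f_0=f_1=1$ and $f_{k+1}=f_k+f_{k-1}$. For $d\ge2$, define
\[
w^{(d)}=(f_{d+1},\,f_d,\,12f_d,\,\dots,\,12f_d).
\]

\begin{lemma}\label{lm:euclid}
On $\henc_{w^{(d)}}(\fml F)$, there are $d+3$ iterations that reach a balanced
state with a spare variable of each weight $f_1,\dots,f_d$. In this state each
$x_i$ has a pair, and the clauses $\widehat C$, $C\in\fml F$, have been derived
for these pairs. The pair of $x_3$ has weight at least $3f_d$, and the pair of
any other $x_i$ has weight $w^{(d)}_i$.
\end{lemma}

\begin{proof}
All cores have the guard $(p_3,n_3)$. For $i=1,2$, process $\{p_3,n_3,p_i\}$
and $\{p_3,n_3,n_i\}$, and call their outputs $T_2$ respectively $p_i'$ and
$n_i'$. By~\eqref{eq:guard}, $p_i'\to p_i$ and $n_i'\to n_i$. The initial hard
clauses are negative, so they can be derived with $p_i',n_i'$ in place of
$p_i,n_i$. Make $(p_i',n_i')$ the pair of $x_i$. It has the weight that
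$(p_i,n_i)$ has lost. The outputs $T_1$ provide spare variables of weights
$f_{d+1}$ and $f_d$.

For $k=d,d-1,\dots,2$, process a core formed by the guard and two spare
variables of weights $f_{k+1}$ and $f_k$. The first of them is left with weight
$f_{k-1}$, and three new spare variables of weight $f_k$ appear. The next core
uses only one of these three. So all the weights $f_1,\dots,f_d$ are present at
the end.

In each iteration the guard loses what $\LB$ gains, so the final state is
balanced. The guard loses $2f_{d+1}+2f_d+\sum_{k=2}^d f_k\le9f_d$ in total.
\qed
\end{proof}

Given an ER refutation $\Pi$, assign numbers $\mu_v$ to its extension
variables, from last to first. Let $\mu_v$ be the least number $f_k$, $k\ge1$,
that is at least the sum of the $\mu_{v'}$ over all $v'$ whose definition uses
$v$. Put $D(\Pi)=\sum_v\mu_v$. The last variable has $\mu_v=1$. Since
$f_{k+1}\le2f_k$, every other $\mu_v$ is at most twice the sum of all later
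ones. Thus $D(\Pi)\le3^m$ if there are $m$ definitions.

\begin{lemma}\label{lm:sim}
Let $d\ge2$ and $f_d\ge D(\Pi)$. An OLL refutation of $\henc_{w^{(d)}}(\fml F)$
can be constructed in time polynomial in $d$ and the sizes of $\fml F$ and
$\Pi$. It has $O(N+m+d)$ iterations, and every core but the last has at most
five elements.
\end{lemma}

\begin{proof}
Start with Lemma~\ref{lm:euclid}. Then apply Lemma~\ref{lm:gate} to each
definition in turn. For the definition of $v$, guard both cores with the pair
of one of $x_3,x_4,x_5$ that is not an input. Enlarge each core by a spare
variable of weight $\mu_v$. One is always available, because $\mu_v\le f_d$ and
each core replaces the spare variable that it consumes.

We check that the minimum weight is $\mu_v$ every time. It suffices that no
pair is asked for more weight in total than it has. For the pair of an
extension variable, this holds by the definition of the numbers $\mu_v$. The
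pairs of $x_1$ and $x_2$ are asked for at most $D(\Pi)\le f_d$. The pair of any
other $x_i$ has weight at least $3f_d$ and is asked for at most
$2D(\Pi)\le2f_d$. In particular, the guards retain positive weight.
Lemma~\ref{lm:finish} completes the run. \qed
\end{proof}

\begin{lemma}\label{lm:converse}
For any $w$, an OLL refutation of $\henc_w(\fml F)$ can be converted in
polynomial time into an ER refutation of $\fml F$.
\end{lemma}

\begin{proof}
We work in extended Frege. Substitute $x_i$ for $p_i$ and $\neg x_i$ for $n_i$.
Define each totalizer variable by
$T_l\leftrightarrow\bigwedge_{i+j+1=l}(A_{i+1}\lor B_{j+1})$. All hard clauses
now have short proofs from $\fml F$, and so all core clauses do.

By induction up each tree, prove that the variables of a node are
nonincreasing and satisfy $\sum_lT_l=\sum_iA_i+\sum_jB_j$. Each step is a case
distinction over the $(a+1)(b+1)$ possible values of two nonincreasing
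sequences. For a core $K$, the core clause forces $T_{|K|}=0$, and therefore
\[
\sum\nolimits_{s\in K}s=\sum\nolimits_{l<|K|}T_l .
\]
Multiply each such equation by the $\mu$ of its iteration, and add them. The
result says that the total weight of the true soft variables is the same at the
end as at the start, namely $\|w\|$. But each iteration decreases the total
weight of all soft variables by $\mu$. At the end that total is
$2\|w\|-\LB<\|w\|$, a contradiction. These linear combinations are cutting
planes steps with binary coefficients, which extended Frege polynomially
simulates~\cite{cct}. \qed
\end{proof}

Since $f_{k+3}\ge3f_k$, we have $f_{3S}\ge3^S$. Lemmas~\ref{lm:sim}
and~\ref{lm:converse} therefore give the main result.

\begin{theorem}\label{thm:er}
OLL on the weighted dual-rail encoding is polynomially equivalent to extended
resolution. More precisely, an ER refutation of $\fml F$ of size at most $S$
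yields, in time polynomial in $S$ and the size of $\fml F$, an OLL refutation
of $\henc_{w^{(3S)}}(\fml F)$. It has $O(N+S)$ iterations, and every core but
the last has at most five elements. Conversely, an OLL refutation of any
$\henc_w(\fml F)$ yields an ER refutation of $\fml F$ in polynomial time.
\end{theorem}

\subsection{A Polynomial Simulation of Frege with Small Weights}

Let $\fml F^{[k]}$ be $\fml F$ together with the clauses of
$x_i\leftrightarrow x_{i,l}$, for new variables $x_{i,l}$ with $1\le i\le N$
and $1\le l\le k$.

\begin{theorem}\label{thm:frege}
Suppose that $\fml F$ has a Frege refutation of size $S$. Each of the following
instances has an OLL refutation of size polynomial in $S$ and the size of
$\fml F$:
\begin{enumerate}
\item $\henc_w(\fml F)$, for some weights $w_i\le S^{O(1)}$;
\item the unit-weight instance $\henc(\fml F^{[k]})$, for some $k\le S^{O(1)}$.
\end{enumerate}
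\end{theorem}

\begin{proof}
We may take the Frege refutation over $\{\land,\neg\}$. Use the standard
translation into ER~\cite{cr}, but introduce a separate variable for each
\emph{occurrence} of a conjunction. Variables that name equal subformulas are
proved equivalent by induction on the subformula. This gives an ER refutation
$\Pi$ of polynomial size, with $m$ definitions, in which each extension
variable is used in at most one later definition.

All $\mu_v$ equal $1$, so $D(\Pi)=m$. Part~1 follows from Lemma~\ref{lm:sim}
with the least $d\ge2$ such that $f_d\ge m$.

For Part~2, let $k=3m$. Replace each use of an original variable in a
definition by a fresh copy of that variable. The old defining clauses follow
from the new ones and the equivalences. We obtain an ER refutation of
$\fml F^{[k]}$ in which every variable is an input of at most one definition.
At least $2m$ copies of $x_1$ do not occur in it. Apply Lemma~\ref{lm:gate} to
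each definition, with no spare variables, and with the pairs of two unused
copies as guards. All members of these cores have weight $1$.
Lemma~\ref{lm:finish} completes the run. \qed
\end{proof}

\begin{example}
Theorem~\ref{thm:frege} applies to the pigeonhole and parity principles, since
Frege systems can count~\cite{buss}. It also applies to Urquhart
formulas~\cite{urquhart}, on which the core-guided solvers tested in~\cite{imm}
did poorly.
\end{example}

\section{An Exponential Lower Bound for Unit Weights}\label{sec:lower}

With unit weights, each soft variable is consumed by the first core that
contains it. This section shows that all counters of a run then form a single
circuit that reads each literal once. For suitable formulas, a substitution
turns every wire of such a circuit into a constant or a literal, and still
leaves a formula that is hard for resolution.

\subsection{From Runs to Comparator Circuits}

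A \emph{comparator circuit} has input wires and a sequence of gates. A gate
consumes two available wires and creates two new ones, which carry the minimum
and the maximum of their values. The wires available after the first $\tau$
gates are the wires \emph{at time} $\tau$. The circuit is \emph{read-once} if
its input wires are the $2N$ rails, one wire for each. It is evaluated on an
assignment by giving $r(\ell)$ the value of $\ell$. We regard wires as
variables, and write $\Val(\Gamma)$ for the set of all clauses on the wires of
$\Gamma$ that are true in every evaluation.

\begin{lemma}\label{lm:circuit}
Suppose that $\henc(\fml F)$ has an OLL or incremental MSU3 refutation of size
$S$. Then for some read-once comparator circuit $\Gamma$, the set
$\{\widehat C\mid C\in\fml F\}\cup\Val(\Gamma)$ has a resolution refutation
with $S^{O(1)}$ clauses.
\end{lemma}

\begin{proof}
Replace each internal totalizer node by a sorting network on the variables of
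its children, and identify the variables of the node with the sorted wires. In
both algorithms each variable feeds at most one node. For OLL this is because
all weights are $0$ or $1$. So we obtain a read-once circuit $\Gamma$. The
totalizer clauses and the clauses $(\neg p_i\lor\neg n_i)$ lie in
$\Val(\Gamma)$. Hence the derivations of the run give all core clauses.

An OLL refutation has $N+1$ cores. For each core $K$, let $T_K$ be its output
$T_{|K|}$. The clauses $(\neg T_K\lor s)$, $s\in K$, are in $\Val(\Gamma)$, and
with the core clause they give $(\neg T_K)$. The final wires of $\Gamma$ are
the $N+1$ wires $T_K$ and $N-1$ others. Exactly $N$ of them are true, because
gates preserve the number of true wires. So $\bigvee_KT_K$ is in
$\Val(\Gamma)$, and the empty clause follows.

For MSU3, let $L_R$ be the negated output saying that at least $\lambda_R$
members of $R$ are false. Suppose that a core merges $R_1,\dots,R_k$ and some
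rails into $R$. For each literal $\ell$ of the core clause,
$(\neg\ell\lor\neg L_{R_1}\lor\dots\lor\neg L_{R_k}\lor L_R)$ is in
$\Val(\Gamma)$. By induction, all units $(L_R)$ are derived. The final sets are
disjoint and have $\sum_R\lambda_R=N+1$, while only $N$ rails are false. So
$\bigvee_R\neg L_R$, taken over the final sets, is in $\Val(\Gamma)$. \qed
\end{proof}

\subsection{Patterns}

From now on, $n$ is sufficiently large, $M=n^8$ and $q=37$. The variables are
$x_1,\dots,x_M$ and \emph{selectors} $z_1,\dots,z_J$, where $J$ is chosen
later. To \emph{select} $j$ is to make $z_j$ true and all other selectors
false. Fix a read-once comparator circuit $\Gamma$ on these variables.

We also evaluate $\Gamma$ on values in $\{0,\dots,q\}$. A gate with inputs
$a,b$ then has the min and max outputs
\[
\max(0,a+b-q)\qquad\text{and}\qquad\min(q,a+b).
\]
These are the \L{}ukasiewicz connectives, scaled by $q$. On $\{0,q\}$ they
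agree with the Boolean gate. A wire is \emph{dead} if its value is $0$ or $q$,
and \emph{live} otherwise. Every gate has at most one live output.

If one input of a gate is dead, the gate \emph{passes} the value of the other
input, whatever it is. That value leaves by the max output if the dead value is
$0$, and by the min output if it is $q$. The remaining output repeats the dead
value. A gate with two live inputs $a,b$ is a \emph{junction}. Its \emph{type}
is $<$, $>$ or $=$, according to how $a+b$ compares with $q$. The first two
types have one live output, and the third has none.

For $\alpha\in\{1,\dots,q-1\}^M$ and $j\in[J]$, give the rails of $x_i$ and
$\neg x_i$ the values $\alpha_i$ and $q-\alpha_i$. Select $j$, with $q$ for
true and $0$ for false. There are $2M$ live input wires, and each junction
reduces the number of live wires. So there are fewer than $2M$ junctions.

\begin{definition}
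The \emph{pattern} $P(\alpha,j)$ is the following labelled forest. Its leaves
are the $2M$ literals on $x_1,\dots,x_M$. Its internal nodes are the junctions,
labelled only by their types. The children of a junction are the two nodes from
which its input values were passed. A pattern does not record where in $\Gamma$
the junctions occur.
\end{definition}

Given $x\in\{0,1\}^M$, give each leaf the value of its literal. If the children
of a junction have values $a,b$, give it the value $a+b$ for type $<$, and
$a+b-1$ for type $>$. Call $x$ a \emph{solution} of the pattern if all these
values are in $\{0,1\}$, and $a+b=1$ at each junction of type $=$.

\begin{lemma}\label{lm:linear}
Evaluate $\Gamma$ on a solution $x$ of $P(\alpha,j)$, with $j$ selected. Each
wire that is dead for $(\alpha,j)$ has a value independent of $x$, namely its
dead value divided by $q$. Each wire that is live for $(\alpha,j)$ has the
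value of the node from which it was passed.
\end{lemma}

\begin{proof}
Use induction on the gates. A gate with a dead input passes the other input in
the same way in both evaluations. At a junction of type $<$, $>$ or $=$, the
conditions on $x$ make the Boolean outputs equal to $(0,a+b)$, $(a+b-1,1)$ or
$(0,1)$, respectively. \qed
\end{proof}

Solutions can be viewed as orientations of a multigraph $G_P$. In the pattern
$P$, make a new vertex $\infty$ the parent of every root that is not a junction
of type $=$. Then identify the leaves $x_i$ and $\neg x_i$ to form a
\emph{variable vertex} $i$, of degree two. The graph $G_P$ has fewer than $4M$
edges, and deleting its variable vertices leaves a forest.

Orient the edge from a node to its parent upwards if the node has value $1$,
and downwards if it has value $0$. Solutions correspond exactly to orientations
with in-degree $2$ at junctions of type $>$, and in-degree $1$ at all other
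vertices except $\infty$. The in-degree of $\infty$ is then also determined, by
the number of edges. Reversing a directed cycle preserves in-degrees. It thus
gives another solution, in which exactly the variables on the cycle are
flipped.

Call a pattern \emph{rich} if it has at least $2^{M/q}$ solutions.

\begin{lemma}\label{lm:rich}
For each $j$ and uniformly random $\alpha$, the pattern $P(\alpha,j)$ is rich
with probability at least $1-2^{-M}$.
\end{lemma}

\begin{proof}
Fix a pattern $P$, and place the value of each node on the edge to its parent.
The conditions on a solution are linear equations, one for each vertex other
than $\infty$. Up to the signs of its rows, their matrix is a submatrix of the
incidence matrix of $G_P$ with all edges directed upwards. So it is totally
unimodular. Let $Q$ be the polytope defined by these equations, with all
coordinates in $[0,1]$. By the theorem of Baum and Trotter~\cite{bt} for
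totally unimodular systems, every integer point of $qQ$ is a sum of $q$ integer
points of $Q$.

If $P(\alpha,j)=P$, the live values for $(\alpha,j)$ form an integer point of
$qQ$. Hence $\alpha$ is a sum of $q$ solutions of $P$. A pattern that is not
rich therefore arises from fewer than $2^M$ vectors $\alpha$.

For fixed $j$, the sequence of junction types determines which wires are live
and the values of the dead wires, and so it determines the pattern. Thus at
most $3^{2M}$ patterns occur. At most $18^M$ of the $36^M$ vectors $\alpha$
give a pattern that is not rich. \qed
\end{proof}

Fix a constant $0<\varepsilon<1/2$ with $H(\varepsilon)+\varepsilon<1/q$, where
$H$ is the binary entropy function. The next lemma uses a consequence of
Seymour's theorem on fractional cycle packings~\cite{seymour}: a digraph with
$m$ arcs and no directed cycle of length at most $L$ becomes acyclic after the
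deletion of $O((m/L)\log m\log\log m)$ arcs.

\begin{lemma}\label{lm:cycles}
A rich pattern has a solution whose orientation contains edge-disjoint directed
cycles, each of length at most $n^2$, that together cover at least
$\varepsilon M$ variable vertices.
\end{lemma}

\begin{proof}
Suppose not. For each solution $x$, take a maximal family of edge-disjoint
directed cycles of length at most $n^2$. Let $U$ be the set of their edges, and
$X$ the set of their variable vertices, so that $|X|<\varepsilon M$. By
maximality and Seymour's theorem, deleting $U$ and a further set $Y$ of
$O(M^{3/4}\log^2M)$ arcs leaves an acyclic digraph.

We claim that $x$ is determined by $X$, the values of $x$ on $X$, and the arcs
$Y$ with their directions. First, $X$ determines $U$. Indeed, the symmetric
difference of two edge sets with even degrees and the same variable vertices
has even degrees and lies in a forest, so it is empty. At each vertex, half of
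the incident edges of $U$ point inwards. So we know all in-degrees of the
acyclic remainder. Two orientations with equal in-degrees differ on a union of
directed cycles, and hence the remainder is determined. This gives the values
of $x$ outside $X$.

The number of solutions is therefore at most
$2^{(H(\varepsilon)+\varepsilon+o(1))M}<2^{M/q}$, a contradiction. \qed
\end{proof}

The cycles will provide the free variables of the substitution, and $j$ will be
chosen to suit them. However, the cycles themselves depend on $j$. The next
lemma limits this dependence by a bound that involves neither $J$ nor the size
of $\Gamma$. Put $B=(11M^2)^{2q}$.

\begin{lemma}\label{lm:stable}
For each $\alpha$, there are at most $B$ distinct patterns $P(\alpha,j)$,
$j\in[J]$.
\end{lemma}

\begin{proof}
At any time, an evaluation is described by the values of the wires and the
forest built so far. The roots of the forest, other than junctions of type $=$,
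are attached one each to the live wires. These data determine the final
pattern.

A \emph{template} is such a description with two positions left open. It
consists of a time $\tau$, a \emph{visible} value for each wire at time $\tau$,
two numbers $\delta^+,\delta^-\in\{0,\dots,q\}$, and a forest. A
\emph{placement} of the template makes the following choices.
\begin{itemize}
\item If $\delta^+>0$, one wire of visible value $0$ is \emph{raised} to
$\delta^+$.
\item If $\delta^->0$, one wire of visible value $q$ is \emph{lowered} to
$q-\delta^-$.
\end{itemize}
The chosen wires are \emph{marked}. The template specifies which root is
attached to each visibly live wire, and which roots are attached to the raised
and lowered wires if these are live.

For fixed $\alpha$, the initial data for all $j$ are placements of a single
template. Its visible values make all selectors false, and
$\delta^+=\delta^-=q$. So it suffices to prove, by induction on $s$, that the
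placements of a template with $\delta^++\delta^-\le s$ lead to at most
$(11M^2)^s$ patterns. For $s=0$ there is only one placement.

Let $s>0$. Compare the evaluation of a placement with the evaluation of the
visible values, which does not depend on the placement. Call a gate
\emph{critical} if one input is marked and the other is marked or live. Before
the first critical gate, a marked wire meets only unmarked dead wires. Both
evaluations pass its value to the same output, and we move the mark to that
output. Up to that point, the two evaluations agree on unmarked wires and have
the same junctions. In particular, all placements with no critical gate lead to
the same pattern.

Otherwise, let $\gamma$ be the first critical gate. Let $\tau'$ be the time
just after the last junction between $\tau$ and $\gamma$, or $\tau'=\tau$ if
there is none. These junctions belong to the visible evaluation, so $\tau'$ has
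at most $2M$ possible values. Trace the two inputs of $\gamma$ back to time
$\tau'$. Along both routes, the value was only passed by gates whose other
input was unmarked and dead. Hence changing the values at the start of these
routes changes no wire outside the routes before $\gamma$.

We may therefore perform $\gamma$ early. At time $\tau'$, overwrite the two
starting wires with the two output values of $\gamma$. A raised wire receives
the min output, a lowered wire receives the max output, and an unmarked wire
receives the remaining output. If $\gamma$ was a junction, add it to the forest
now. If an output is live, attach its root to the wire that receives it. When
the modified evaluation reaches $\gamma$, the inputs have the same sum as
before, and at most one of them is live. So $\gamma$ produces the same outputs
and adds no junction. The final pattern is unchanged.

If the raised wire was an input of $\gamma$, the other input had a value $a<q$,
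and $\delta^+$ has become $\max(0,\delta^++a-q)<\delta^+$. If the lowered wire
was an input, the other input had a value $a>0$, and $\delta^-$ has become
$\max(0,\delta^--a)<\delta^-$. The modified data at time $\tau'$ are thus a
placement of a template with $\delta^++\delta^-\le s-1$.

This new template does not depend on the positions of the marked wires. It is
determined by $\tau'$ and by which two wires meet: the two marked ones, or one
of them and one of the at most $2M$ visibly live wires at time $\tau'$. This
gives at most $2M(4M+1)$ templates. The number of patterns is at most
\[
1+2M(4M+1)(11M^2)^{s-1}\le(11M^2)^s,
\]
as required. \qed
\end{proof}

\subsection{The Hard Formulas}

A \emph{block system} is a family of disjoint nonempty subsets of $[M]$, each
of size at most $n^2$, that together contain at least $\varepsilon M$ elements.
Since variable vertices have degree two, the sets of variables on the cycles of
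Lemma~\ref{lm:cycles} form a block system. An array $E\in[M]^{n\times t}$ is
\emph{good} for a block system if every row has an entry that lies in a block
hit by no other position of $E$.

\begin{lemma}\label{lm:arrays}
Let $J=4BM^2$. For some $t=O(\log n)$, there are arrays
$E_1,\dots,E_J\in[M]^{n\times t}$ such that, for every block system, fewer than
$M^2$ of them are not good.
\end{lemma}

\begin{proof}
Let $t=\lceil c\ln M\rceil$ for a large constant $c$. Fix a block system and a
row, and choose $E$ uniformly at random. Reveal the other rows first, and then
the entries of this row one at a time. Whatever has been revealed, the next
entry falls in a block already hit with probability at most
$nt\cdot n^2/M\le M^{-1/2}$. It falls in a new block with probability at least
$\varepsilon/2$.

By the Chernoff bound, the row hits at most $\varepsilon t/4$ new blocks with
probability at most $e^{-\varepsilon t/16}$. It has at least $\varepsilon t/4$
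entries in blocks already hit with probability at most
$2^tM^{-\varepsilon t/8}\le e^{-\varepsilon t/16}$. If neither event occurs,
one of its new blocks is hit only once. Thus $E$ fails to be good with
probability at most $2ne^{-\varepsilon t/16}$. For large $c$ this is at most
$1/(24B)$.

Among $J$ independent arrays, the expected number of failures is at most
$M^2/6$. By the Chernoff bound, there are $M^2$ or more with probability at
most $2^{-M^2}$. There are at most $(M+1)^M$ block systems, so a union bound
finishes the proof. \qed
\end{proof}

Fix such arrays. For $a\in[n]$, let
$\pi_{j,a}(x)=\bigoplus_{b=1}^{t}x_{E_j(a,b)}$.

\begin{lemma}\label{lm:proj}
For every read-once comparator circuit $\Gamma$ there are $j\in[J]$ and a map
$y\mapsto x(y)$ from $\{0,1\}^n$ to $\{0,1\}^M$ with two properties. First,
$\pi_{j,a}(x(y))=y_a$ for all $a$. Second, when $\Gamma$ is evaluated on $x(y)$
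with $j$ selected, every wire is a constant or a literal as a function of $y$.
\end{lemma}

\begin{proof}
For each rich pattern, fix one solution and one family of cycles as in
Lemma~\ref{lm:cycles}, and hence one block system. Choose $\alpha$ and $j$
independently and uniformly. By Lemma~\ref{lm:rich}, $P(\alpha,j)$ fails to be
rich with probability at most $2^{-M}$. For each $\alpha$,
Lemmas~\ref{lm:stable} and~\ref{lm:arrays} show that there are at most
$BM^2=J/4$ values of $j$ for which $P(\alpha,j)$ is rich but $E_j$ is not good
for its block system. So for some $(\alpha,j)$, the pattern is rich and $E_j$
is good.

For each row $a$, choose a cycle whose block is hit once by row $a$ and by no
other row. Reversing it changes $\pi_{j,a}$ and no other $\pi_{j,a'}$. Obtain
$x(y)$ from the fixed solution by reversing the cycle of row $a$ exactly when
the value of $\pi_{j,a}$ on that solution differs from $y_a$. This gives the
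first property. The cycles are edge-disjoint, so $x(y)$ is a solution, and the
value of each node is a constant or a literal in $y$. Lemma~\ref{lm:linear}
gives the second property. \qed
\end{proof}

For infinitely many $n$, Urquhart~\cite{urquhart} gives an unsatisfiable
formula $\fml U_n$ on $y_1,\dots,y_n$ with $O(n)$ clauses of bounded width.
These formulas have Frege refutations of polynomial size, and their resolution
refutations need $2^{\Omega(n)}$ clauses. For $C\in\fml U_n$, substitute
$\pi_{j,a}(x)$ for each $y_a$ in $C$. Let $\fml D_j(C)$ be the canonical CNF of
the resulting function, on the $O(\log n)$ variables involved. Define
\[
\fml F_n=(z_1\lor\dots\lor z_J)\land
\bigwedge_{j=1}^{J}\ \bigwedge_{C\in\fml U_n}\ \bigwedge_{D\in\fml D_j(C)}
(\neg z_j\lor D).
\]

\begin{theorem}\label{thm:lb}
The formulas $\fml F_n$ have size $n^{O(1)}$ and Frege refutations of size
$n^{O(1)}$. Hence $\henc_w(\fml F_n)$ has an OLL refutation of size $n^{O(1)}$
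for some polynomially bounded weights $w$. However, every OLL refutation and
every incremental MSU3 refutation of $\henc(\fml F_n)$ has size
$2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Both $J$ and the sizes of the $\fml D_j(C)$ are polynomial in $n$. Under the
hypothesis $z_j$, a Frege system derives each substituted clause $C$ by a case
distinction over its $O(\log n)$ variables. Substituting the parities into the
refutation of $\fml U_n$ then gives $\neg z_j$. Doing so for every $j$ refutes
$\fml F_n$, and Theorem~\ref{thm:frege} gives the weighted OLL refutation.

Now take a refutation of $\henc(\fml F_n)$ of size $S$. Let $\Gamma$ and a
resolution refutation with $S^{O(1)}$ clauses be given by
Lemma~\ref{lm:circuit}. Apply Lemma~\ref{lm:proj}, and substitute for each wire
the constant or literal that it computes. Each clause of $\Val(\Gamma)$ becomes
true for all $y$. So do the translations of $(z_1\lor\dots\lor z_J)$ and of the
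clauses containing $\neg z_l$ with $l\ne j$. For $D\in\fml D_j(C)$, the
translation of $(\neg z_j\lor D)$ becomes a clause implied by $C$, because
$\pi_{j,a}(x(y))=y_a$. Such a clause is either true for all $y$ or a weakening
of $C$.

Substituting constants and literals does not increase the length of a
resolution refutation, and clauses that are always true can be eliminated. So
$\fml U_n$ has a resolution refutation with $S^{O(1)}$ clauses. It follows that
$S=2^{\Omega(n)}$. \qed
\end{proof}

\section{Conclusions \& Research Directions}\label{sec:conc}

The short core-guided runs found in~\cite{imm} for pigeonhole formulas are part
of a general phenomenon. With weights on the same soft clauses, OLL has short
runs on exactly the formulas that have short extended resolution refutations. A
superpolynomial lower bound for weighted dual-rail OLL would therefore be one
for extended resolution. With unit weights the system is exponentially weaker.
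By Theorems~\ref{thm:frege} and~\ref{thm:lb}, merely adding copies of the
variables can shorten the best unit-weight run exponentially.

Several questions remain open. The simulations use cores that are not minimal,
and we do not know the strength of OLL when every core must be minimal. We also
do not know whether polynomially bounded weights suffice to simulate extended
resolution. Finally, the formulas $\fml F_n$ are obtained by a probabilistic
construction. It would be interesting to decide whether Urquhart formulas
themselves are hard with unit weights.

\end{document}
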